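# One substring edit can be corrected with log n + O(1) redundant bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-substring edit replaces a substring of length at most $k$ by an arbitrary word of length at most $k$. For every fixed alphabet and every fixed $k$, we show that one such edit can be corrected with $\log n+O(1)$ redundant bits. This is optimal up to the additive constant. The best previous bound was $\log n+(8+o(1))\log\log n$. As special cases, we obtain optimal redundancy for non-binary single-edit codes and for codes correcting a deletion or an adjacent transposition.

## 1. Introduction

Let $\Sigma=\{0,\dots,q-1\}$. A code $\mathcal C\subseteq\Sigma^n$ *corrects one $k$-substring edit* if no word can be obtained from two different codewords by at most one such edit each. Its redundancy is $\log(q^n/|\mathcal C|)$, with logarithms in base 2. Such a code corrects one substitution, so its redundancy is at least $\log n$ by sphere packing.

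### Previous results

Tang et al. [3] introduced the model and gave binary codes with redundancy $(2+o(1))\log n$. Li, Tang, Lou, Gabrys and Farnoud [4] improved this to $\log n+O(\log\log n)$. For fixed parameters, the best bounds known to us are as follows.

| Error | Redundancy | Source |
|---|---|---|
| Replacing $t$ consecutive symbols by $s$ symbols, with $t,s$ prescribed | $\log n+O(1)$ | Sun, Lu, Zhang, Ge [1] |
| A $k$-substring edit that changes the length | $\log n+O(1)$ | Ye, Ge [2] |
| An arbitrary $k$-substring edit | $\log n+(8+o(1))\log\log n$ | Ye, Ge [2] |
| An insertion, deletion or substitution, $q>2$ | $\log n+O(\log\log n)$, and $\log n+\log\log n+O(1)$ for $q=4$ | Cai et al. [5], Gabrys et al. [6] |
| A deletion or an adjacent transposition, $q=2$ | $\log n+O(\log\log n)$ | [6] |

For a single binary insertion, deletion or substitution, Levenshtein [7] obtained $\log n+O(1)$. The same bound was claimed for the last row in [8], but [6] points out that the argument is flawed.

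### New result

**Theorem.** For all $q\ge2$ and $k\ge1$ there is a constant $C$ such that, for every $n$, some code in $\Sigma^n$ corrects one $k$-substring edit and has redundancy at most $\log n+C$. The code has a description of $(\log n)^{O(1)}$ bits, given which it can be decoded in polynomial time.

The largest such code therefore has size $\Theta_{q,k}(q^n/n)$. Taking $k=2$ settles the last two rows together.

**Corollary.** For every fixed $q$, the optimal redundancy for correcting one insertion, deletion, substitution or adjacent transposition is $\log n+O_q(1)$.

Our constant is very large. The description of the code is chosen by averaging, and we do not claim an efficient encoder.

### Method

We start from the key idea of [1]. The Varshamov–Tenengolts (VT) checksums of two confusable words differ by local terms at the two errors, plus a drift of one sign accumulated between them. Auxiliary checks force the errors to be far apart *in a subsequence of marked positions*, and then the drift dominates.

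We use this argument at all scales at once. We cut the word into blocks, and at scale $a$ we mark the blocks of length at least $L_a$. A single checksum has a drift of one sign across all scales (Lemma 4).

Storing the auxiliary checks of all scales would cost about $\log\log n$ bits, so we store only the first 22. The others are added into digits of the main checksum. We show that they can be read there whenever the edit makes them necessary, and that they do not destroy the drift.

Cutting at a pattern follows [9, 4], and Lemma 1 is a variant of the analysis in [4]. Section 3 uses syndrome compression [10] and staggered windows as in [2, 4]. Reserving one digit for each possible slope is borrowed from constructions of small Kakeya sets, such as [11].

### Conventions

Fix $q$ and $k$. Let $\ell$ be a power of two that is sufficiently large in terms of $q,k$, and put
$$L_{-1}=\ell,\qquad L_{a+1}=L_a^{100k},\qquad m=L_1/2 .$$
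Thus $L_a\le L_{a+1}^{0.01}$. The routine inequalities between these numbers hold for all indices at once when $\ell$ is large. We take $n$ large in terms of $\ell$, since smaller $n$ only affect $C$.

If $f$ is a function on blocks and $v$ is a list of blocks, $f(v)$ denotes the sum of $f$ over $v$.

## 2. Blocks and moves

Call a maximal run *long* if its length is at least $m$. Given a word $x$, cut $\hat x=1^mx0^m$ wherever a long run of 0s is immediately followed by a long run of 1s. The pieces are the *blocks* of $x$, and we identify $x$ with its list of blocks.

Every block starts with $1^m$ and ends with $0^m$, so its length is at least $L_1$. An *$a$-block* is a block of length at least $L_a$.

For a block $B$ with letters $B(i)$, let $\phi(B)\in\mathbb Z^3$ consist of the following least non-negative residues:

- $\phi_1(B)$ is $\sum_iB(i)q^i$ modulo $q^k+1$;
- $\phi_2(B)$ is the number of 1s modulo $k+1$;
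- $\phi_3(B)$ is the number of long runs of 1s modulo 2.

**Lemma 1.** Suppose $x\ne z$ differ by a $k$-substring edit. Then $x$ arises from $z$ by replacing a list $O$ of consecutive blocks by a list $N$. The total lengths of $O$ and $N$ differ by at most $k$, and one of the following holds.

1. $O=(B)$, $N=(B')$, and $(|B|,\phi(B))\ne(|B'|,\phi(B'))$.
2. One list has one block, and the other has two or three.
3. $O=(B_1,B_2)$, $N=(B_1',B_2')$, $\phi(O)\neq\phi(N)$, and $0<\big||B_i|-|B_i'|\big|<3m$ for $i=1,2$.

*Proof.* Write $\hat z=\alpha w\beta$ and $\hat x=\alpha w'\beta$, where $|w|,|w'|\le k$ and $\alpha,\beta$ are non-empty. Let $\xi$ be the last letter of $\alpha$ and $\zeta$ the first letter of $\beta$. The *left site* is the start of the final run of $\alpha$. The *right site* is the end of the initial run of $\beta$.

Cuts strictly outside the two sites are common to both words. Between the sites, a long run must contain the last letter of $\alpha$ or the first letter of $\beta$, since $m>k$. So any other cut is

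- at the left site, which requires $\xi=1$; or
- at the right site, which requires $\zeta=0$; or
- a *middle cut*, which requires $(\xi,\zeta)=(0,1)$ and that $w$ (respectively $w'$) has the form $0^i1^j$.

A site that is a cut in both words also counts as common. Let $O$ and $N$ be the blocks between the nearest common cuts, or ends of the word, on the two sides of the edit.

Suppose both lists have one block. If the lengths agree, the sums defining $\phi_1$ differ by $q^ie$ with $0<|e|<q^k$, which is not divisible by $q^k+1$. So case 1 holds. If exactly one list has one block, case 2 holds.

Otherwise both words have a cut that is not common, and there are two possibilities.

*Both words have a middle cut.* Write $w=0^i1^j$ and $w'=0^{i'}1^{j'}$. If $i=i'$ or $j=j'$, one block is unchanged, and discarding it gives case 1. Otherwise case 3 holds, because the number of 1s changes by $0<|j-j'|\le k$.

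*One word is cut only at the left site, and the other only at the right site.* Then the run of 1s starting at the left site is long in exactly one word. The same holds for the run of 0s ending at the right site. Hence the sites are at distance between 2 and $2m+k$ in both words, and the number of long runs of 1s changes by one. This is case 3. ∎

We call the replacement $O\to N$ a *move*. It *involves* the blocks of $O$ and $N$, at most four in total. Lemma 1 has the following consequence.

> **(★)** If $J\in O$ and $J'\in N$ have the same length and the same $\phi$, then case 3 holds, one of $J,J'$ is first in its list and the other is second, and all four blocks are longer than $|J|-3m$.

Here case 2 is excluded because its single block is longer than each of the others by at least $2m-k$.

### Block vectors

Put $c_0(B)=|B|$. For $a\ge1$ put $Z_a=9L_{a-2}$. Let $c_a(B)=0$ unless $B$ is an $a$-block, in which case
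$$c_a(B)=1+\sum_{i=1}^3\phi_i(B)Z_a^i+(|B|\bmod 3L_{a-2})\,Z_a^4+\lfloor |B|/L_a\rfloor Z_a^5 .$$
The five lower digits are less than $Z_a/3$, so they produce no carries when summed over $O$ or $N$.

Write $c=(c_0,c_1,\dots)$. The *vector of the move* is $d=c(N)-c(O)$.

Put $u_0=1$ and $\Lambda_0=k$. For $a\ge1$ put $u_a=Z_a^5/L_a\le1$ and $\Lambda_a=L_{a-2}^6$. Then
$$\big|c_a(B)-u_a|B|\big|\le Z_a^5\quad(a\ge1),\qquad\text{and hence}\qquad |d_a|\le\Lambda_a\quad(a\ge0).\tag{1}$$

We have $c_b(B)\le2u_b|B|$ for all blocks, and $c_a(B)\ge|B|/(2L_a)$ for $a$-blocks. Therefore
$$\sum_{b>a}L_{b-2}\,c_b(B)\le L_{a+1}^{-0.9}\,c_a(B)\qquad(a\ge0).\tag{2}$$
In particular $c_0\ge c_1\ge c_2\ge\cdots$. Also $c_a(B)\ge\ell$ for every $a$-block $B$.

**Lemma 2.** Every move has the following properties.

(a) For $a\ge1$, the value $d_a$ determines the change in the number of $a$-blocks. If $d_a=0$, then $O$ and $N$ contain equally many $a$-blocks, and at most one each.

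(b) $d_1\ne0$.

(c) If $a\ge3$ and the move involves an $a$-block, then $d_a\ne0$ or $d_{a-2}\ne0$.

*Proof.* (a) The change is congruent to $d_a$ modulo $Z_a$. If $d_a=0$, each digit has the same sum over the $a$-blocks of $O$ and of $N$. Two $a$-blocks in each list would contradict $\phi(O)\ne\phi(N)$ in case 3.

(b) All blocks are 1-blocks. If $d_1=0$, then (a) puts us in case 1. The digits give equal $\phi$ and lengths congruent modulo $3\ell>k$. So the lengths are equal, a contradiction.

(c) Suppose $d_a=d_{a-2}=0$. By (a), there are $a$-blocks $J\in O$ and $J'\in N$, and the other involved blocks are shorter than $L_{a-2}$. So $\big||J|-|J'|\big|\le k+2L_{a-2}<3L_{a-2}$. The digits now give $|J|=|J'|$ and $\phi(J)=\phi(J')$. By (★), the move involves four blocks longer than $L_a-3m\ge L_{a-2}$, a contradiction. ∎

The *height* of a move is the largest $t$ with $d_t\neq0$. By Lemma 2, we have $t\ge1$, and the move involves a $t$-block but no $(t+3)$-block.

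## 3. The auxiliary checks

We use two elementary facts. Distance means Levenshtein distance.

**Restriction.** If two words of equal length are within distance $j$, so are their substrings in any given range of positions. To see this, split an optimal alignment according to the prefix, the range and the suffix of the first word, with costs $j_1,j_2,j_3$. The endpoints of the range are displaced by at most $j_1$ and $j_3$. So the two substrings are within distance $j_1+j_2+j_3$.

**Colouring** [10]. Consider a graph of maximum degree at most $D$ whose vertices are integers in $[0,2^D)$, with $D$ large. Colour $w$ by $(p,w\bmod p)$, where $p$ is the least prime dividing no difference between $w$ and a neighbour. At most $D^2$ primes are excluded, so $p\le D^3$. This is a proper colouring with at most $D^6$ colours.

Apply this to words of length $r\ge L_1$, joined when they are within distance $2k$, with $D=r^{4k}$. Call the colouring $\eta$. The *label* of a block $B$ is $(|B|,\phi(B),\eta(B))$.

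For $a\ge0$, the *trace* $T_a(x)$ has one entry for each $a$-block of $x$, in order. The entry consists of

- the label of the block, replaced by $*$ if it is an $(a+4)$-block; and
- the parity of the number of $(a-1)$-blocks strictly between it and the previous $a$-block (or the start).

There are at most $L_{a+5}$ possible entries.

**Lemma 3.** Let $P=L_{a+6}$. There is a function $\psi_a(x)$ of $T_a(x)$, with at most $P^{300}$ values, that has the following property. Suppose $x$ and $y$ each arise from $z$ by a move, and $\psi_a(x)=\psi_a(y)$. If removing a common prefix and suffix leaves at most $P$ entries of each trace, then $T_a(x)=T_a(y)$.

*Proof.* A move replaces at most four consecutive entries by at most four, so the two traces are within distance 8. Record the length of the trace modulo 9. This forces equal lengths.

For each length up to $2P$, colour the words over the alphabet of entries so that distinct words within distance 8 get different colours. Taking $D=P^{24}$ gives at most $P^{144}$ colours. Partition the trace into windows of length $2P$ in two ways, offset by $P$, with shorter windows allowed at the ends. For each partition, record the sum of the colours modulo $P^{144}$.

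In one of the partitions, all differences lie in a single window. The two contents of that window have the same colour and are within distance 8, so they are equal. ∎

The *check at scale $a$* is
$$\mu_a(x)=\big(c_a(x)\bmod(2\Lambda_a+1),\ \psi_a(x)\big).$$
It takes at most $L_{a+8}$ values. It is unchanged by a move that involves no $(a-1)$-block.

## 4. A checksum with a drift of one sign

We first lay out the digits that will carry the checks. For $s\ge2$, a *slot of level $s$* is an integer tuple $\nu=(e_0,\dots,e_s;h)$ with
$$|e_a|\le\Lambda_a,\qquad e_s\ne0,\qquad 1\le h\le10^8 .$$
The number $\kappa_s$ of these slots is at most $L_{s-2}^7$. Put
$$p_s=L_{s+30},\qquad K_1=L_3,\qquad K_s=K_{s-1}^{10}\,p_s^{\kappa_s},\qquad \Gamma_a=K_{a+1}.$$

Number the slots of level $s$ by $j=0,\dots,\kappa_s-1$, and give slot number $j$ the *unit* $U_\nu=K_{s-1}^{10}p_s^j$. All these numbers are powers of two. Order the slots by their units. Then $U_\nu p_s$ divides the unit of every later slot. By induction,
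$$L_{s+2}\le K_s,\qquad \log K_s\le L_{s-2}^8,\qquad\text{and so}\qquad \log\Gamma_a\le L_a^{0.08}.\tag{3}$$

For finitely supported vectors $X,Y$, define
$$F_a(X)=\sum_{b>a}(-1)^bL_{b-2}X_b,\qquad \omega(X,Y)=\sum_{a\ge0}\Gamma_a\big(F_a(X)Y_a-X_aF_a(Y)\big).$$
The form $\omega$ is bilinear and antisymmetric. If one argument is supported on $[0,t]$, only the terms with $a\le t$ occur. If both are, only those with $a\le t-1$ occur.

**Lemma 4.** Let $d$ be the vector of a move of height $t$, let $v$ be any list of blocks, and put
$$\rho(v)=\sum_{a<t}\Gamma_ac_a(v)+\Gamma_tc_{t+1}(v).$$
Then
$$\rho(v)\le|\omega(d,c(v))|\le L_{t-1}\sum_a\Gamma_ac_a(v).$$

*Proof.* Let $a<t$. By (1), the term $b=t$ dominates $F_a(d)$. So $F_a(d)$ has the sign of $(-1)^td_t$, and $2\le|F_a(d)|\le2L_{t-2}^7$. By (1) and (2), $|d_aF_a(c(v))|\le c_a(v)$ for every $a$. Hence term $a$ of $\omega(d,c(v))$ has the sign of $(-1)^td_t$ and magnitude at least $\Gamma_ac_a(v)$.

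Term $t$ equals $-\Gamma_td_tF_t(c(v))$. By (2), $(-1)^{t+1}F_t(c(v))\ge c_{t+1}(v)$. So this term is zero or has the same sign as the others, and its magnitude is at least $\Gamma_tc_{t+1}(v)$.

All later terms vanish. The upper bound follows from the same estimates. ∎

For a vector-valued function $f$ on blocks, define
$$H_f(B_1,\dots,B_r)=\sum_{i<j}\omega\big(f(B_i),f(B_j)\big).$$
Our VT-type checksum is $H=H_c$.

Suppose $z=\alpha O\beta$ and $x=\alpha N\beta$ as lists of blocks, and put $\delta=f(N)-f(O)$. Then
$$H_f(x)-H_f(z)=\omega\big(\delta,f(\beta)-f(\alpha)\big)+H_f(N)-H_f(O).\tag{4}$$

Now suppose $z=\alpha OvO'\beta$, $x=\alpha NvO'\beta$ and $y=\alpha OvN'\beta$, where both replacements change the sum of $f$ by the same $\delta$. Applying (4) twice gives
$$H_f(x)-H_f(y)=2\omega(\delta,f(v))+\lambda_f,\tag{5}$$
where the local term is
$$\lambda_f=\omega\big(\delta,f(O)+f(O')\big)+H_f(N)-H_f(O)-H_f(N')+H_f(O').$$

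## 5. The code

### Typical words

No block contains $0^m1^m$. For uniform $x\in\Sigma^n$, a given interval of length $r$ in $\hat x$ avoids this pattern with probability at most $(1-q^{-2m})^{r/(2m)-2}$. So the expectation of $\sum_B2^{\lceil\sqrt{|B|}\rceil}$, summed over the blocks of $x$, is $O(n)$.

By Markov's inequality, there is a power of two $Q_0$ with $n\le Q_0=O(n)$ such that this sum is at most $Q_0$ for at least half of all words. Call these words *typical*. Their blocks have length at most $2\log^2n$. By (3), they satisfy
$$\sum_a\Gamma_ac_a(x)\le Q_0.\tag{6}$$

Let $S$ be the largest index with $L_S\le7\log^2n$. A word within one edit of a typical word has no $(S+1)$-block. By (3), $K_{S+1}=n^{o(1)}$. From now on we use only the slots of levels $2,\dots,S$.

### Filling the slots

Let $\nu=(e;h)$ have level $s$. Put $R=K_{s-1}^3$ and $W_s=L_{s+21}$.

Let $\sigma(B)=0$ if $|B|<K_s^2$. Otherwise let $\sigma(B)$ be the multiple of $R/h$ nearest to $|B|$, with ties rounded down. Define
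$$\pi(X)=(X_0,\dots,X_s)-\frac{X_s}{e_s}\,e,\qquad f_\nu(B)=\pi\big(c(B)-\sigma(B)u\big),$$
$$g_\nu(x)=H(x)-H_{f_\nu}(x)+\theta_\nu,$$
where $\theta_\nu$ is an integer chosen below. The vector $f_\nu(B)$ is supported on $[0,s-1]$. It equals $c(B)$ whenever $B$ is not an $s$-block.

Encode $(\mu_{s+1}(x),\dots,\mu_{s+20}(x))$ injectively as an integer $0\le M_s(x)<L_{s+28}^2$. Put
$$\tau_\nu(x)=W_sM_s(x)+\big(\lfloor g_\nu(x)/Q_0\rfloor\bmod W_s\big),$$
$$E_\nu(x)=16U_\nu\tau_\nu(x)-U_\nu\big(\lfloor g_\nu(x)/U_\nu\rfloor\bmod p_s\big).$$
The second term of $E_\nu$ will cancel the change in one digit of $H$ for moves matching $\nu$. The first term writes $\tau_\nu$ into that digit.

We have $0\le\tau_\nu<p_s/16$. Thus $E_\nu$ is a multiple of $U_\nu$, and $|E_\nu|<U_\nu p_s$. The numbers $U_\nu p_s$ are distinct powers of two. So for any $x,y$ and $V>0$, summing over slots of all levels gives
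$$\sum_{\nu:\ U_\nu p_s\le V}|E_\nu(x)-E_\nu(y)|\le4V.\tag{7}$$

Put $\Phi=H+\sum_\nu E_\nu$ and $Q=L_{30}Q_0$. The *syndrome* of $x$ is
$$\big(\mu_0(x),\dots,\mu_{21}(x),\ \Phi(x)\bmod Q\big).$$
It takes $O(n)$ values.

### Good words

Put $\epsilon_s=L_{s-2}^{-8}$. A typical word $x$ is *good* if, for every slot $\nu$ of each level $s$,
$$\operatorname{dist}\big(g_\nu(x),V\mathbb Z\big)\ge\epsilon_sV\qquad\text{for all }V\in\{U_\nu,\ U_\nu p_s,\ Q_0,\ W_sQ_0\}.$$

Choose each $\theta_\nu$ uniformly among the integers in $[0,W_sQ_0)$. For fixed $x$, each condition fails with probability at most $2\epsilon_s+1/V\le3\epsilon_s$. The total failure probability is at most $12\sum_s\kappa_s\epsilon_s<1/4$. We can therefore fix the $\theta_\nu$ so that at least $q^n/4$ words are good.

**Proposition.** Let $x,y\in\Sigma^n$ be good words with the same syndrome. If each is within one $k$-substring edit of a word $z$, then $x=y$.

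*Proof of the Theorem, assuming the Proposition.* Take the largest set of good words with a common syndrome. It has size $\Omega(q^n/n)$ and corrects one $k$-substring edit.

The code is specified by $Q_0$, the syndrome and the $\theta_\nu$. There are $(\log n)^{O(1)}$ slots, and all numbers involved have $(\log n)^{O(1)}$ bits. For typical words, the colourings are needed only on words of polylogarithmic length, in graphs of polylogarithmic degree. So membership can be tested in polynomial time. To decode $z$, test the $O(n)$ words of length $n$ within one edit of it. ∎

## 6. Proof of the Proposition

If one of $x,y$ equals $z$, then so does the other, by (1), Lemma 2(b) and the check $\mu_1$. So assume that $x$ arises from $z$ by a move $O\to N$ with vector $d$, and that $y$ arises by a move $O'\to N'$ with vector $d'$.

At most eight blocks are involved in the two moves. By (1), $\mu_a(x)=\mu_a(y)$ implies $d_a=d'_a$.

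### Step 1. Reading a slot

**Claim.** Suppose $j\ge21$, one of the moves involves a $j$-block, and $d_a=d_a'$ for all $a\le j$. Then some slot $\nu$ of a level $s\in[j-19,j]$ satisfies
$$|H_{f_\nu}(x)-H_{f_\nu}(y)|\le U_\nu\qquad\text{and}\qquad\tau_\nu(x)=\tau_\nu(y).$$

*Choosing the level.* Note that $j\le S$. Split $[j-19,j]$ into ten pairs of the form $\{a-2,a\}$. By Lemma 2(c), each pair contains a level $s$ with $d_s\ne0$. The intervals $[K_{s-1}^2,K_s^2)$ are disjoint, and at most eight of them contain the length of an involved block. Choose $s$ with $d_s\ne0$ whose interval contains no such length.

*Choosing the slot.* Take $e=(d_0,\dots,d_s)$. Dirichlet's simultaneous approximation theorem says that for any eight reals $\xi_i$ there is $1\le h\le10^8$ with every $h\xi_i$ within $1/10$ of an integer. Apply it to the numbers $|B|/R$ for the involved blocks $B$. Let $\nu=(e;h)$, $f=f_\nu$ and $U=U_\nu$.

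An involved block has either $|B|\ge K_s^2$ or $|B|<K_{s-1}^2\le R/(10h)$. In both cases,
$$\big||B|-\sigma(B)\big|\le R/(10h).$$
So $\sigma(N)-\sigma(O)$ is a multiple of $R/h$ of magnitude at most $k+4R/(10h)<R/h$. It is therefore zero, and $f(N)-f(O)=\pi(d)=0$. Likewise $f(N')=f(O')$. By (4),
$$H_f(x)-H_f(y)=H_f(N)-H_f(O)-H_f(N')+H_f(O').$$

The right side has at most six terms $\pm\omega(f(B),f(B'))$ with $B,B'$ involved. By (1), the coordinates of these vectors have magnitude at most $2\Lambda_sR$. They are supported on $[0,s-1]$, so only weights $\Gamma_a\le\Gamma_{s-2}=K_{s-1}$ occur. Each term has magnitude at most $K_{s-1}L_sR^2\le K_{s-1}^8$. The total is at most $K_{s-1}^{10}\le U$, which proves the first assertion.

*Reading the digit.* Work modulo $Up_s$, which divides $Q$. Later slots contribute nothing, and
$$H+E_\nu\equiv H_f-\theta_\nu+\big(g_\nu-U\lfloor g_\nu/U\rfloor\big)+16U\tau_\nu .$$
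Compare $x$ and $y$. The terms $H_f$ differ by at most $U$, and so do the bracketed terms. The earlier slots differ by at most $4U$ in total, by (7). Hence
$$16U\big(\tau_\nu(x)-\tau_\nu(y)\big)+\gamma\equiv0\pmod{Up_s}\qquad\text{with }|\gamma|\le6U.$$
Since $0\le\tau_\nu<p_s/16$, the left side has magnitude less than $Up_s$. It is therefore zero, which forces $\tau_\nu(x)=\tau_\nu(y)$. This proves the Claim.

### Step 2. All checks agree

Suppose $a$ is least with $\mu_a(x)\ne\mu_a(y)$. Then $a\ge22$, and one of the moves involves an $(a-1)$-block. Step 1 with $j=a-1$ gives $M_s(x)=M_s(y)$ for some $s\in[a-20,a-1]$. But $M_s$ encodes $\mu_a$, a contradiction.

So $\mu_a(x)=\mu_a(y)$ for all $a$. In particular $d=d'$. Let $t$ be the common height.

### Step 3. $\Phi(x)=\Phi(y)$ as integers

The local terms in (4) are $n^{o(1)}$. So (4), (6) and Lemma 4 give $|H(x)-H(y)|\le3L_{t-1}Q_0$. If $t\le20$, this is at most $Q/2$.

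If $t\ge21$, apply Step 1 with $j=t$. For the resulting slot, $|g_\nu(x)-g_\nu(y)|\le4L_{t-1}Q_0$. The two values of $\lfloor g_\nu/Q_0\rfloor$ are congruent modulo $W_s\ge L_{t+2}$, so they are equal. Thus $|H(x)-H(y)|\le Q_0+U_\nu\le Q/2$ in this case too.

By (7), the slots contribute at most $4K_S=n^{o(1)}$. Hence $|\Phi(x)-\Phi(y)|<Q$, and equality follows from the syndrome.

### Step 4. Overlapping moves

Suppose $O$ and $O'$ share a block of $z$. For every $a$, removing a common prefix and suffix leaves at most eight entries of each of $T_a(x)$ and $T_a(y)$. By Lemma 3, all the traces agree.

The traces $T_0,T_4,T_8,\dots$ determine the labels of all blocks, since each lists the blocks starred in the previous one. So corresponding blocks of $\hat x$ and $\hat y$ occupy the same positions and have the same colour $\eta$. They are within distance $2k$, because $\hat x$ and $\hat y$ are. Hence they are equal, and $x=y$.

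It remains to rule out disjoint moves. By symmetry, write $z=\alpha OvO'\beta$.

### Step 5. Disjoint moves are close in a trace

Define
$$(r,\Gamma)=\begin{cases}(t+1,\ \Gamma_t)&\text{if some involved block is a }(t+1)\text{-block},\\ (t-1,\ \Gamma_{t-1})&\text{otherwise.}\end{cases}$$
Let $\rho=\rho(v)$, as in Lemma 4. We shall prove
$$\rho\le\Gamma L_{t+4}.\tag{8}$$
Since $\rho\ge\Gamma c_r(v)$, it follows that $v$ contains at most $L_{t+4}$ $r$-blocks.

Let $\Delta_s$ be the sum of $|E_\nu(x)-E_\nu(y)|$ over the slots of level $s$. By Step 3, (5) and Lemma 4,
$$2\rho\le|\lambda_c|+\sum_s\Delta_s.\tag{9}$$

*The local term.* By Lemma 2(a), each of $O,N,O',N'$ contains at most one $(t+1)$-block. So every $\omega$ occurring in $\lambda_c$ has an argument supported on $[0,t]$. If $r=t-1$, both arguments are. In either case only weights $\Gamma_a\le\Gamma$ occur. The involved blocks are shorter than $L_{t+3}$, and therefore
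$$|\lambda_c|\le\Gamma L_{t+3}^3.\tag{10}$$

*A Lipschitz bound.* Write $[g]_V=V\lfloor g/V\rfloor$. Suppose $g$ and $g'$ are both at distance at least $\epsilon V$ from $V\mathbb Z$, where $\epsilon\le1/2$. Then either $[g]_V=[g']_V$ or $|g-g'|\ge2\epsilon V$. In both cases $|[g]_V-[g']_V|\le|g-g'|/\epsilon$.

With $U=U_\nu$ we have
$$E_\nu=16UW_sM_s+\frac{16U}{Q_0}\big([g_\nu]_{Q_0}-[g_\nu]_{W_sQ_0}\big)-\big([g_\nu]_U-[g_\nu]_{Up_s}\big).$$
Now $M_s(x)=M_s(y)$, $16U\le Q_0$, and both words are good. Hence
$$|E_\nu(x)-E_\nu(y)|\le4\,|g_\nu(x)-g_\nu(y)|/\epsilon_s.\tag{11}$$

*Levels $s\le t$.* By (7), these contribute at most $4K_t=4\Gamma_{t-1}\le4\Gamma$ in total.

*Level $t+1$.* Suppose there is no $(t+1)$-block among the involved blocks or in $v$. Then $f_\nu=c$ on all these blocks, and (5) gives $g_\nu(x)=g_\nu(y)$. So $\Delta_{t+1}=0$.

Otherwise $\Gamma=\Gamma_t$ or $\rho\ge\ell\,\Gamma_t$, while $\Delta_{t+1}\le4\Gamma_t$ by (7). In all cases,
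$$\Delta_{t+1}\le4\Gamma+4\rho/\ell .$$

*Levels $s\ge t+2$.* If $v$ contains a block of length at least $K_s^2$, then $\rho\ge K_s^2$. So $\Delta_s\le4K_s\le L_s^{-1/2}\rho$.

Otherwise $\sigma$ vanishes on $v$. It also vanishes on the involved blocks, which are shorter than $L_{t+3}\le K_s$. On all these blocks $f_\nu=\pi\circ c$, and moreover $\pi(d)=d$. By (5),
$$g_\nu(x)-g_\nu(y)=2\omega(d,X)+\lambda_c-\lambda_{f_\nu},\qquad X=c(v)-\pi(c(v)).$$

Here $|X_b|\le\Lambda_sc_s(v)$ for $b\le s$, and $X_b=c_b(v)$ for $b>s$. By (1) and (2), $|F_a(d)|\le2L_{s-2}^7$ and $|F_a(X)|\le3L_{s-2}^7c_s(v)$. Also $c_s(v)\le L_s^{-0.9}c_{t+1}(v)$ by (2). Consequently
$$|\omega(d,X)|\le\Gamma_tL_{s-1}c_s(v)\le L_{s-1}L_s^{-0.9}\rho .$$

For $s\ge t+3$, no involved block is an $s$-block, so $\lambda_{f_\nu}=\lambda_c$. For $s=t+2$, the function $f_\nu$ differs from $c$ only on $(t+2)$-blocks, and its coordinates on involved blocks have magnitude at most $2\Lambda_sL_{t+3}$. The argument for (10) then gives $|\lambda_{f_\nu}|\le\Gamma L_{t+3}^3$ as well.

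Sum (11) over the slots of level $s$, using $8\kappa_s/\epsilon_s\le L_{s-1}$. In all cases we obtain
$$\Delta_{t+2}\le L_{t+2}^{-1/2}\rho+\Gamma L_{t+3}^4,\qquad\Delta_s\le L_s^{-1/2}\rho\quad(s\ge t+3).$$

Substitute these bounds into (9). The coefficients of $\rho$ on the right sum to less than 1. The remaining terms sum to at most $\Gamma L_{t+4}$. This proves (8).

### Step 6. Disjoint moves are impossible

By Step 5, removing a common prefix and suffix leaves at most $L_{t+4}+7\le L_{r+6}$ entries of each of $T_r(x)$ and $T_r(y)$. By Lemma 3,
$$T_r(x)=T_r(y).$$
No involved block is starred in these traces, because $r+4\ge t+3$.

*Case $r=t-1$.* For a list of blocks, let a bar denote the sequence of labels or stars of its $r$-blocks. Equality of the traces gives
$$\bar N\,\bar v\,\bar O'=\bar O\,\bar v\,\bar N'.$$
So one of $\bar N,\bar O$ is a prefix of the other. Comparing total lengths, the surplus blocks have total length at most $k+3L_{t-1}<L_t$. Hence the $t$-blocks of $O$ and of $N$ have the same labels. A label determines $c_t$, so $d_t=0$. This contradicts the definition of $t$.

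*Case $r=t+1$.* The argument does not depend on which move is on the left, so assume that $O\to N$ involves a $(t+1)$-block. By Lemma 2(a), there is exactly one such block $J$ in $O$ and exactly one such block $J'$ in $N$. Also, both moves preserve the number of $(t+1)$-blocks.

The block $J$ survives in $y$. It occupies the same place in $T_r(y)$ as $J'$ does in $T_r(x)$, so the two blocks have the same label. By (★), the move $O\to N$ replaces two $t$-blocks by two $t$-blocks, with $J$ and $J'$ in opposite places. Since $d_t'=d_t$, the other move also preserves the number of $t$-blocks.

It follows that the number of $t$-blocks before $J'$ in $x$ differs by exactly one from the number before $J$ in $y$. But the trace $T_{t+1}$ determines the parity of this number, and the two traces are equal. This is a contradiction.

So the moves overlap, and $x=y$ by Step 4. ∎
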